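\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\BH}{L(H)}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[The commutant of $\BH$ in its ultrapower]
{A short proof that the commutant of $\BH$ in its ultrapower can depend on the ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Farah, Phillips and Stepr\={a}ns showed that $\BH$ has nontrivial commutant in one of its norm ultrapowers and, under the Continuum Hypothesis, trivial commutant in another. We give short proofs of both statements from first principles.
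\end{abstract}

\maketitle

Throughout, $H$ is a complex Hilbert space with orthonormal basis $(\xi_j)_{j\in\N}$, where $\N=\{0,1,\dots\}$, and $\BH$ is its algebra of bounded operators. This note gives a simpler proof of the answer found by Farah, Phillips and Stepr\={a}ns \cite{FPS} to a question of Kirchberg \cite[Question~2.22]{Ki}.

For an ultrafilter $\cV$ on $\N$ and a unital C*-algebra $A$, the ultrapower $A^{\cV}$ consists of the bounded sequences in $A$ modulo those with $\lim_{n\to\cV}\|a_n\|=0$. The constant sequences form a copy of $A$, and we write
\[
F_{\cV}(A)=A'\cap A^{\cV}.
\]
With $[a,b]=ab-ba$, a bounded sequence $(a_n)$ represents an element of $F_{\cV}(A)$ exactly when $\lim_{n\to\cV}\|[a_n,b]\|=0$ for all $b\in A$. Such a sequence is called \emph{$\cV$-central}. It is called \emph{central} if the same holds with the ordinary limit.

When $A$ is separable and the Continuum Hypothesis holds, all nonprincipal ultrafilters give isomorphic algebras $F_{\cV}(A)$ \cite[Corollary~3.4]{GH}. When $A$ is the Calkin algebra they all give $\C$ \cite[Corollary~2.21]{Ki}, and Kirchberg's question was whether this is also true of $\BH$. The main results of \cite{FPS} are the following.

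\begin{theorem}\label{T1}
Some nonprincipal ultrafilter $\cV$ on $\N$ satisfies $F_{\cV}(\BH)\neq\C$.
\end{theorem}

\begin{proof}
See Section~\ref{S:Av}.
\end{proof}

\begin{theorem}\label{T2}
If the Continuum Hypothesis holds, then some nonprincipal ultrafilter $\cV$ on $\N$ satisfies $F_{\cV}(\BH)=\C$.
\end{theorem}

\begin{proof}
See Section~\ref{S:Dec}, where this is deduced from Theorem~\ref{T:Central}.
\end{proof}

\begin{corollary}
If the Continuum Hypothesis holds, then the algebras $F_{\cV}(\BH)$, for $\cV$ nonprincipal, are not all isomorphic. \qed
\end{corollary}

The proof of Theorem~\ref{T2} in \cite{FPS} uses a selective ultrafilter and Mathias's Ramsey theorem for analytic sets \cite{Ma} to turn $\cV$-central sequences into central ones. It then shows, by a case analysis of several pages, that central sequences in $\BH$ are asymptotically scalar. Chetcuti and Zamora-Aviles \cite{CZ} later avoided Mathias's theorem. Starting from Kirchberg's theorem on the Calkin algebra, they showed that $F_{\cV}(\BH)\neq\C$ only for the ultrafilters called flat in \cite{FPS}, and they found classes of nonflat ultrafilters containing the P-points. The proof below uses neither Mathias's theorem nor Kirchberg's, nor any special class of ultrafilters. A single isometry replaces the case analysis, and the ultrafilter is built by treating the bounded sequences one at a time.

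The proof of Theorem~\ref{T1} in \cite{FPS} constructs a flat ultrafilter and splits an arbitrary operator into two block diagonal operators and a small compact one. We keep the staircase-shaped diagonal operators of that proof, and its device of choosing an ultrafilter on a countable set of them. Flatness and the splitting are replaced by one application of the C*-identity.

Sections \ref{S:Cen}--\ref{S:Av} contain the complete proofs of both theorems. Section~\ref{S:Extra} is a supplement, in which the same methods recover the results of \cite{FPS} on selective and flat ultrafilters.

\section{Central sequences}\label{S:Cen}

Inner products are linear in the first variable. For $\eta\in H$ define $b_\eta\in\BH$ by $b_\eta\zeta=\langle\zeta,\xi_0\rangle\eta$. Then every $a\in\BH$ satisfies
\begin{equation}\label{E:RankOne}
a\eta-\langle a\xi_0,\xi_0\rangle\eta=[a,b_\eta]\xi_0.
\end{equation}

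The next statement is \cite[Theorem~2.1]{FPS}, and is a special case of a result of Sherman \cite[Proposition~3.1]{Sh}. We prove it by a gliding hump argument, building an isometry that carries vectors on which the $a_n$ are small to vectors on which they are large.

\begin{thm}\label{T:Central}
If $(a_n)$ is a central sequence in $\BH$ and $\lambda_n=\langle a_n\xi_0,\xi_0\rangle$, then $\|a_n-\lambda_n\|\to0$.
\end{thm}

\begin{proof}
Replacing $a_n$ by $a_n-\lambda_n$, we may assume that $\lambda_n=0$. Then $a_n\to0$ strongly by \eqref{E:RankOne}, so $\|a_nq\|\to0$ for every finite rank projection $q$.

Suppose that $\delta>0$ and that $\|a_n\|>3\delta$ for infinitely many $n$. We choose $n_0<n_1<\cdots$ and orthonormal vectors $\eta_0,\eta_1,\dots$ such that
\[
\|a_{n_k}\xi_k\|<\delta
\qquad\text{and}\qquad
\|a_{n_k}\eta_k\|>2\delta.
\]
At step $k$, let $q$ be the projection onto the span of $\{\eta_j: j<k\}$. Take $n_k$ beyond the earlier indices with $\|a_{n_k}\|>3\delta$, $\|a_{n_k}\xi_k\|<\delta$ and $\|a_{n_k}q\|<\delta$. Then $\|a_{n_k}(1-q)\|>2\delta$, so the range of $1-q$ contains a suitable unit vector $\eta_k$.

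The isometry $s$ defined by $s\xi_k=\eta_k$ satisfies
\[
\|[a_{n_k},s]\xi_k\|\geq\|a_{n_k}\eta_k\|-\|a_{n_k}\xi_k\|>\delta
\]
for all $k$. This contradicts centrality.
\end{proof}

\section{Deciding sets}\label{S:Dec}

\begin{definition}\label{D:Dec}
An infinite set $X\subseteq\N$ \emph{decides} a bounded sequence $(a_n)$ in $\BH$ if one of the following holds.
\begin{enumerate}
\item\label{D:Dec:1} $(a_n)_{n\in X}$ converges in norm to a scalar.
\item\label{D:Dec:2} $\inf_{n\in X}\|[a_n,b]\|>0$ for some $b\in\BH$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:Dec}
Given a bounded sequence $(a_n)$ in $\BH$, every infinite $Y\subseteq\N$ has a subset that decides it.
\end{lemma}

\begin{proof}
If $(a_n)_{n\in Y}$ is not central, then some infinite subset of $Y$ satisfies (\ref{D:Dec:2}). If it is central, take an infinite $X\subseteq Y$ along which the numbers $\langle a_n\xi_0,\xi_0\rangle$ converge. Then (\ref{D:Dec:1}) holds by Theorem~\ref{T:Central}.
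\end{proof}

What remains is the standard recursion of length $\omega_1$ which goes back to Rudin \cite{Ru} and is also used in \cite[Proposition~1.4]{FPS}.

\begin{proof}[Proof of Theorem~\ref{T2}]
An operator is determined by its matrix, so there are $2^{\aleph_0}=\aleph_1$ bounded sequences in $\BH$. List them as $\mathbf{a}^\gamma$, for $\gamma<\omega_1$. We recursively choose infinite sets $X_\gamma\subseteq\N$ such that $X_\gamma$ decides $\mathbf{a}^\gamma$ and $X_\gamma\setminus X_\beta$ is finite for all $\beta<\gamma$. At stage $\gamma$ there are countably many earlier sets, and any finitely many of them have infinite intersection. Diagonalizing gives an infinite $Y$ with $Y\setminus X_\beta$ finite for all $\beta<\gamma$, and Lemma~\ref{L:Dec} gives $X_\gamma\subseteq Y$.

Let $\cV$ be an ultrafilter containing all the $X_\gamma$ and all cofinite sets. If $\mathbf{a}^\gamma$ is $\cV$-central, then $X_\gamma$ cannot satisfy (\ref{D:Dec:2}) for this sequence, because $X_\gamma\in\cV$. So it satisfies (\ref{D:Dec:1}), and $\mathbf{a}^\gamma$ represents a scalar.
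\end{proof}

\section{Averages of projections}\label{S:Av}

Let $p_m$ be the projection onto the span of $\xi_0,\dots,\xi_m$. By an \emph{average} we mean an operator $\frac1k(p_{m_1}+\dots+p_{m_k})$ with $k\geq1$ and $m_1<\dots<m_k$.

The following lemma is an instance of the existence of quasicentral approximate units, due to Arveson \cite{Ar} and to Akemann and Pedersen \cite{AP}. We prove it directly, by the argument commonly used for the Banach--Saks theorem in Hilbert space.

\begin{lemma}\label{L:Av}
Let $F$ be a finite subset of the unit ball of $\BH$ and let $k\geq1$. There is an average $a$ such that $\|[a,b]\|^2\leq5/k$ for all $b\in F$.
\end{lemma}

\begin{proof}
For $b\in F$ put $x_m=[p_m,b]$. These operators have finite rank and norm at most $2$, and $x_m^*=[b^*,p_m]\to0$ strongly. Hence
\begin{equation}\label{E:Orth}
\lim_{m\to\infty}\|x_m^*x_l\|=0\qquad\text{for every }l.
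\end{equation}
So we can choose $m_1<\dots<m_k$ in turn such that $\|x_{m_j}^*x_{m_i}\|\leq1/k$ for all $i<j$ and all $b\in F$. Taking adjoints gives the same bound for $i>j$. The corresponding average $a$ satisfies
\[
\|[a,b]\|^2=\frac1{k^2}\Big\|\sum_{i,j=1}^k x_{m_j}^*x_{m_i}\Big\|
\leq\frac1{k^2}\Big(4k+k^2\cdot\frac1k\Big)=\frac5k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
There are countably many averages; list them as $(a_n)_{n\in\N}$. By Lemma~\ref{L:Av}, the sets
\[
\{n\in\N:\|[a_n,b]\|<\e\},\qquad \|b\|\leq1,\quad \e>0,
\]
have the finite intersection property. Let $\cV$ be an ultrafilter containing them, so that $(a_n)$ is $\cV$-central. Each $a_n$ fixes $\xi_0$ and has nonzero kernel, whence
\[
\|a_n-\lambda\|\geq\max(|1-\lambda|,|\lambda|)\geq\tfrac12
\qquad\text{for all }\lambda\in\C.
\]
Thus $(a_n)$ represents a nonscalar element of $F_{\cV}(\BH)$. Finally, $\cV$ is nonprincipal, since otherwise some $a_n$ would lie in the center $\C$ of $\BH$.
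\end{proof}

\section{P-points and flat ultrafilters}\label{S:Extra}

Theorems \ref{T1} and~\ref{T2} are now proved. The arguments of \cite{FPS} show in addition that every selective ultrafilter gives a trivial commutant and every flat ultrafilter a nontrivial one. We recover both facts here.

A nonprincipal ultrafilter $\cV$ is a \emph{P-point} if each $g\colon\N\to\N$ is constant or finite-to-one on some member of $\cV$. Requiring `injective' in place of `finite-to-one' defines the \emph{selective} ultrafilters, so these are P-points. The next result was announced in \cite[Section~5]{FPS} as work of Farah and Stepr\={a}ns, and a proof appears in \cite{CZ}.

\begin{prop}\label{P:P}
Every P-point $\cV$ satisfies $F_{\cV}(\BH)=\C$.
\end{prop}

\begin{proof}
Taking real and imaginary parts, it suffices to treat a $\cV$-central sequence $(a_n)$ of selfadjoint operators. After subtracting a bounded sequence of real scalars, we may assume that
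\begin{equation}\label{E:Diag}
\lim_{m\to\cV}\langle a_n\xi_m,\xi_m\rangle=0\qquad\text{for every }n.
\end{equation}
We show that $\lim_{n\to\cV}\|a_n\|=0$.

Put $\lambda=\lim_{n\to\cV}\langle a_n\xi_0,\xi_0\rangle$. By \eqref{E:RankOne}, $\lim_{n\to\cV}\|(a_n-\lambda)p_k\|=0$ for each $k$. Let $g(n)$ be the largest $k\leq n$ with $k\|(a_n-\lambda)p_k\|\leq1$. Then $g(n)\to\infty$ along $\cV$. It follows that $g$ is finite-to-one on some $X\in\cV$, and that
\begin{equation}\label{E:Head}
\lim_{n\to\cV}\|(a_n-\lambda)p_{g(n)}\|=0.
\end{equation}

Choose $m_0<m_1<\cdots$ such that
\[
|\langle a_n\xi_{m_j},\xi_{m_k}\rangle|\leq2^{-k}
\qquad\text{whenever } j\leq k,\ n\in X \text{ and } g(n)\leq k.
\]
This is possible because there are finitely many requirements on $m_k$, and each holds on a set in $\cV$. For $j<k$ that set is cofinite, and for $j=k$ we use \eqref{E:Diag}. Define an isometry $s$ by $s\xi_k=\xi_{m_k}$, and let $q_k$ be the projection onto the closed span of $\{\xi_j:j\geq k\}$. For $n\in X$, the $(j,k)$ matrix entry of $s^*a_nsq_{g(n)}$ vanishes if $\max(j,k)<g(n)$, and has modulus at most $2^{-\max(j,k)}$ otherwise. Estimating by the Hilbert--Schmidt norm, we get
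\[
\|s^*a_nsq_{g(n)}\|^2\leq\sum_{k\geq g(n)}(2k+1)4^{-k}.
\]
Both this bound and $s^*a_ns-a_n=s^*[a_n,s]$ tend to $0$ along $\cV$. Therefore
\begin{equation}\label{E:Tail}
\lim_{n\to\cV}\|a_nq_{g(n)}\|=0.
\end{equation}
The vector $\xi_{g(n)}$ is fixed by both $p_{g(n)}$ and $q_{g(n)}$, so \eqref{E:Head} and \eqref{E:Tail} force $\lambda=0$. Hence $\|a_n\|\leq\|a_np_{g(n)}\|+\|a_nq_{g(n)}\|\to0$ along $\cV$.
\end{proof}

As in \cite[Definition~3.2]{FPS}, call $\cV$ \emph{flat} if there are nonincreasing functions $h_n\colon\N\to[0,1]$, each starting at $1$ and tending to $0$, such that $\lim_{n\to\cV}\|h_n-h_n\circ f\|_\infty=0$ for every strictly increasing $f\colon\N\to\N$ with $f(0)>0$. The following is \cite[Theorem~4.1]{FPS}.

\begin{prop}\label{P:Flat}
Every flat ultrafilter $\cV$ satisfies $F_{\cV}(\BH)\neq\C$.
\end{prop}

\begin{proof}
The weights $\mu_n(l)=h_n(l)-h_n(l+1)$ are nonnegative and sum to $1$ over $l$. The operator $a_n=\sum_l\mu_n(l)p_l$ is compact and fixes $\xi_0$, so its distance from $\C$ is at least $\frac12$. Let $\|b\|\leq1$, let $\e>0$, and put $x_m=[p_m,b]$. By \eqref{E:Orth} there is a strictly increasing $f$ with $f(0)>0$ such that $\|x_m^*x_l\|\leq\e$ whenever $m\geq f(l)$. Then
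\begin{align*}
\|[a_n,b]\|^2
&\leq\sum_{l,m}\mu_n(l)\mu_n(m)\|x_m^*x_l\|\\
&\leq\e+8\sum_l\mu_n(l)\sum_{l\leq m<f(l)}\mu_n(m)
\leq\e+8\|h_n-h_n\circ f\|_\infty.
\end{align*}
As $\e$ and $b$ were arbitrary, $(a_n)$ is $\cV$-central.
\end{proof}

\section{Concluding remarks}

The recursion in Section~\ref{S:Dec} can be run for $2^{\aleph_0}$ steps provided that the set $Y$ can be found at every stage. Thus the hypothesis $\mathfrak{p}=2^{\aleph_0}$, and in particular Martin's Axiom, suffices for this proof of Theorem~\ref{T2}, as it does for the original one \cite[Section~5]{FPS}. Nothing here settles \cite[Question~5.1]{FPS}, which to our knowledge is still open.

\begin{question}
Is the conclusion of Theorem~\ref{T2} provable in ZFC?
\end{question}

By \cite{CZ}, this amounts to asking whether ZFC proves that some nonprincipal ultrafilter is not flat.

\end{document}
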